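\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Qt}{\widetilde{Q}}

\title{Shortest paths and consistency conditions on dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Bicolored graphs on a 2-torus, known as dimer models,
are used in string theory to describe quiver gauge theories
(see e.g.\ \cite{FHVWK, Hanany-Vegh}).
Each of them determines a quiver with relations,
whose path algebra is well behaved only under a further assumption.
One such assumption is the {\em first consistency condition}
of Mozgovoy and Reineke \cite{Mozgovoy-Reineke}.
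It is a cancellation law for paths,
and it makes the path algebra Calabi-Yau of dimension three
\cite{Mozgovoy-Reineke, Davison}.
Ishii and Ueda showed that it can be read off from the zigzag paths:

\begin{thm}[{\cite[Theorem 1.1]{Ishii-Ueda}}] \label{th:main}
The following conditions on a non-degenerate dimer model $G$ are equivalent:
\begin{itemize}
\item $G$ satisfies the first consistency condition
(Definition \ref{df:first}).
\item $G$ is consistent (Definition \ref{df:consistent}).
\item $G$ is properly ordered (Definition \ref{df:ordered}).
\end{itemize}
\end{thm}

In this paper, we give a simpler proof of this theorem.
For a vertex $u$ of the quiver on the universal cover,
the arrows which lie on no shortest path from $u$
form a perfect matching $D_u$.
We call a dimer model {\em alternating}
if a zigzag path, followed from an arrow into $u$,
always has every second edge in $D_u$.
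After removing divalent nodes, we prove
\begin{gather*}
 \text{first consistency} \iff \text{alternating}, \\
 \text{alternating} \implies \text{consistent}
 \implies \text{properly ordered} \implies \text{alternating}.
\end{gather*}
Nothing is assumed beyond elementary plane topology.

The proof in \cite{Ishii-Ueda} obtains cancellation
from a pair of paths enclosing a minimal area.
It proves the converse by deforming paths
separately for each of the three forbidden configurations of zigzag paths,
and it treats proper ordering
by constructing an infinite sequence of zigzag paths.
The equivalence of cancellation and consistency was also proved
by Bocklandt \cite{Bocklandt} in the absence of divalent nodes,
and by Berggren and Serhiyenko \cite{Berggren-Serhiyenko}
on surfaces with boundary.
Both work with irreducible pairs of paths.
Bocklandt excludes these from a consistent model
by a descent through nested regions,
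and Berggren and Serhiyenko exclude them from a cancellative model
by a theory of cycle-removing morphs.
Here all of these arguments are replaced
by a comparison of $D_u$ and $D_v$ for adjacent vertices $u$ and $v$.
Their symmetric difference turns out to be a pair of zigzag rays.
This rules out the three forbidden configurations at once,
and gives cancellation by counting arrows at a vertex.

Several ingredients are known, and we include their proofs.
Lemma \ref{lm:homotopic} and the matchings $D_u$ come from
\cite[Sections 4 and 5]{Mozgovoy-Reineke}.
The links in Section \ref{sc:shortest}
and the winding argument in Lemma \ref{lm:link} are,
up to reversing the arrows,
those of Davison \cite[proof of Theorem 4.1]{Davison}.
The description of consistency by two rays and the angles $R(a)$
are found in \cite{Bocklandt},
and Lemma \ref{lm:c-p} recasts an argument of
\cite{Ishii-Ueda, Bocklandt} in terms of winding numbers.
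Lemma \ref{lm:p-a} uses the perfect matchings
of Gulotta \cite{Gulotta} and Broomhead \cite{Broomhead},
and applies them to paths beside a zigzag path as in \cite{Bocklandt}.
The closest precursor of the alternating condition is a theorem of
\c{C}anak\c{c}{\i}, King and Pressland \cite{CKP}.
For a consistent dimer model on a disc, with cancellation already known,
they identify the analogues of $D_u$ with matchings
which Muller and Speyer \cite{Muller-Speyer} define by zigzag paths.
What is new, as far as we know, is Section \ref{sc:alternating}
and the resulting route to Theorem \ref{th:main}.

Sections \ref{sc:definitions} and \ref{sc:consistency}
contain the definitions and the removal of divalent nodes.
Section \ref{sc:shortest} expresses the first consistency condition
in terms of $D_u$.
In Section \ref{sc:alternating}, we show that it is equivalent
to the alternating condition and implies consistency.
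The remaining two implications are proved in Section \ref{sc:ordered}.

\section{Dimer models and quivers} \label{sc:definitions}

A {\em dimer model} $G$ is a finite graph
embedded in the oriented torus $T = \bR^2/\bZ^2$,
with black and white nodes,
such that each edge joins nodes of different colors
and each face is simply-connected.
A {\em perfect matching} is a set of edges
which meets every node exactly once.
We assume throughout that $G$ is {\em non-degenerate},
which means that every edge belongs to a perfect matching.

The quiver $Q$ has the faces of $G$ as vertices
and the edges of $G$ as arrows.
An arrow $a$ crosses its edge from its source $s(a)$ to its target $t(a)$
with the white node on the right.
We write paths from left to right, in the order of traversal.
The arrows at a node form a {\em small cycle},
which is clockwise if the node is white
and counterclockwise if it is black.
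Let $a\,p_+(a)$ and $a\,p_-(a)$ be the small cycles
around the white and the black end of $a$.
The algebra $\bC\Gamma$ is the path algebra of $Q$
modulo the relations $p_+(a) = p_-(a)$.
A {\em flip at $a$} replaces a subpath $p_\pm(a)$ with $p_\mp(a)$.
Two paths are {\em equivalent}, written $p \sim q$,
if they are equal in $\bC\Gamma$,
that is, if they are joined by a sequence of flips.

Neighboring small cycles based at a vertex differ by a flip,
so all small cycles based there are equivalent.
Let $\omega \in \bC\Gamma$ be the sum of one small cycle for each vertex.
It is central, since $a\omega = a\,p_+(a)\,a = \omega a$.
Paths $p$ and $q$ are {\em weakly equivalent}
if $p\omega^i \sim q\omega^i$ for some $i \ge 0$.

Let $\deg a$ be the proportion of the perfect matchings which contain $a$,
and extend it additively to paths.
Every arrow has positive degree, every small cycle has degree one,
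and flips preserve the degree.
Since the faces are simply-connected,
$G$ is connected and is neither a single edge nor a circle.
Hence there is no univalent node:
its edge would have degree one, and so would be the whole of $G$.
For the same reason,
the two edges at a divalent node lead to different nodes.

We write $\Gt$ and $\Qt$ for the lifts of $G$ and $Q$ to $\bR^2$.
Flips, degrees and perfect matchings lift as well.
Let $|p \cap D|$ be the number of arrows of a path $p$
in a perfect matching $D$, counted with multiplicity.

\begin{lmm} \label{lm:homotopic}
If $p$ and $q$ are paths on $\Qt$ with the same source and the same target,
then $p\omega^i \sim q\omega^j$ for some $i, j \ge 0$.
Moreover, for every perfect matching $D$ of $G$,
$$
 \deg p - \deg q = j - i = |p \cap D| - |q \cap D|.
$$
\end{lmm}

\begin{proof}
In $\bC\Gamma[\omega^{-1}]$,
an arrow $a$ has the inverse $p_+(a)\omega^{-1}$.
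Since the plane is simply-connected,
the closed walk $pq^{-1}$ is a product of conjugates
of small cycles and their inverses, and hence a power of $\omega$.
Clearing denominators gives the first statement.
The second follows since both $\deg$ and $|\cdot \cap\, D|$
are invariant under flips and take the value one on small cycles.
\end{proof}

\section{Consistency conditions and divalent nodes} \label{sc:consistency}

\begin{dfn}[{\cite[Condition 4.12]{Mozgovoy-Reineke}}] \label{df:first}
The {\em first consistency condition} holds
if weak equivalence of paths implies equivalence.
\end{dfn}

A {\em zigzag path} is a walk $z = (e_i)_{i \in \bZ}$
along the edges of $\Gt$, up to a shift of the index,
which turns maximally right at white nodes
and maximally left at black nodes.
In other words, $e_{i+1}$ is the arrow preceding $e_i$
in the small cycle around the node between them.
In particular,
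$$
 t(e_{i+1}) = s(e_i).
$$
An edge $a$ is traversed from white to black by a unique zigzag path $z_a$,
and from black to white by a unique zigzag path $z'_a$.
The image of $z$ in $T$ is a closed walk
with a homology class $[z] \in \bZ^2$,
and the translation by $[z]$ moves $z$ forward along itself.
Thus $[z] = 0$ if and only if the sequence $(e_i)$ is periodic.
If $[z] \ne 0$, its direction $\theta(z) \in \bR/2\pi\bZ$
is the {\em slope} of $z$.

Divide the edges of $\Gt$ into maximal chains joined at divalent nodes.
Each chain is traversed by one zigzag path in each direction.
It is an {\em intersection} of these two paths
if it has an odd number of edges,
and a {\em self-intersection} if in addition the two paths coincide.
When there is no divalent node, the intersections are just the edges.

\begin{dfn}[{\cite[Definition 3.5]{Ishii-Ueda}}] \label{df:consistent}
A dimer model is {\em consistent} if
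\begin{enumerate}
\item $[z] \ne 0$ for every zigzag path $z$,
\item there are no self-intersections, and
\item no two zigzag paths pass through two of their intersections
in the same order.
\end{enumerate}
\end{dfn}

\begin{dfn}[{\cite[Section 3.1]{Gulotta}}] \label{df:ordered}
A dimer model is {\em properly ordered} if it satisfies (1) and (2) above
and, at every node,
\begin{itemize}
\item the zigzag paths leaving along different edges
have different slopes, and
\item the cyclic order of these slopes is the cyclic order of the edges.
\end{itemize}
\end{dfn}

Assume (1), and let $R(a) \in (0, 2\pi]$ be the counterclockwise angle
from $\theta(z_a)$ to $\theta(z'_a)$.
At either end of $a$,
the edge along which $z'_a$ leaves is the counterclockwise successor
of the edge along which $z_a$ leaves.
Hence for each node $n$ there is a positive integer $k_n$ with
$$
 \sum_{a \ni n} R(a) = 2\pi k_n,
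$$
and the two conditions at $n$ in Definition \ref{df:ordered}
say precisely that $k_n = 1$.

\begin{lmm} \label{lm:divalent}
It suffices to prove Theorem \ref{th:main}
for dimer models without divalent nodes.
\end{lmm}

\begin{proof}
Let $n$ be a divalent node of $G$,
joined by edges $e$ and $e'$ to nodes $m \ne m'$.
Contracting $e \cup e'$ to a node $\bar m$
gives a dimer model $\bar G$ with fewer nodes.
It is non-degenerate,
since perfect matchings of $G$ restrict to perfect matchings of $\bar G$.
We check that the three conditions are unaffected.

Let $ep$ and $e'p'$ be the small cycles around $m$ and $m'$.
The relations at $e$ and $e'$ read $e' = p$ and $e = p'$.
Eliminating $e$ and $e'$ turns both cycles
into the small cycle around $\bar m$,
and the other relations into those of $\bar G$.
This identifies the equivalence classes of paths, and $\omega$,
for $G$ and $\bar G$.

The zigzag paths of $G$ and $\bar G$ correspond
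and have the same homology classes.
A chain loses an even number of edges,
so the intersections correspond as well.

Finally, when (1) holds, we have $k_{\bar m} = k_m + k_{m'} - k_n$.
Either $k_n = 1$,
or $R(e) = R(e') = 2\pi$ and $k_m, k_{m'} \ge 2 = k_n$.
Hence $k_{\bar m} = 1$ if and only if $k_m = k_{m'} = k_n = 1$.
\end{proof}

{\em From now on, every node has at least three edges.}
For an edge $a$ of $\Gt$,
write $z_a = (e_i)$ and $z'_a = (f_i)$ with $e_0 = f_0 = a$,
and join the two rays starting from $a$ into one walk
\begin{equation} \label{eq:W}
 W_a = (\dots, f_2, f_1, a, e_1, e_2, \dots).
\end{equation}
An edge repeated within one ray means
a periodic zigzag path or a self-intersection.
In the absence of these, an edge other than $a$ common to both rays means
two intersections passed in the same order.
Thus {\em $G$ is consistent if and only if no $W_a$ repeats an edge.}

\section{Shortest paths} \label{sc:shortest}

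For vertices $u$ and $x$ of $\Qt$,
let $d_u(x)$ be the least degree of a path from $u$ to $x$.
It exists because $\Qt$ is connected, every arrow lies on a cycle,
and the degrees of the arrows have a common denominator.
A path of this degree is called {\em shortest}.
For an arrow $a$, put
$$
 \delta_u(a) = d_u(s(a)) + \deg a - d_u(t(a)).
$$
These numbers are non-negative,
are integers by Lemma \ref{lm:homotopic},
and add up to one along each small cycle.
Hence $\delta_u$ is the indicator function
of a perfect matching $D_u$ of $\Gt$.
A path from $u$ is shortest if and only if it avoids $D_u$,
and every arrow into $u$ belongs to $D_u$.

Incoming and outgoing arrows alternate around a vertex $x$.
Regard them as the {\em points} and the {\em segments} of a circular graph,
in which an outgoing arrow $b$ joins its two neighbors,
namely the last arrows of $p_+(b)$ and $p_-(b)$.

\begin{dfn}
The {\em link} $\Lambda_u(x)$ consists of
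the arrows into $x$ which are not in $D_u$
and the arrows out of $x$ which are in $D_u$.
\end{dfn}

Since $b \in D_u$ if and only if $p_\pm(b)$ avoids $D_u$,
the link is a subgraph of the circle.
Its points are the last arrows of the shortest paths from $u$ to $x$,
so it is empty exactly when $x = u$.

\begin{lmm} \label{lm:link}
The following are equivalent:
\begin{enumerate}
\item The first consistency condition holds.
\item Any two shortest paths with the same source and target are equivalent.
\item $\Lambda_u(x)$ is a tree whenever $x \ne u$.
\end{enumerate}
\end{lmm}

\begin{proof}
Lemma \ref{lm:homotopic} shows that (1) implies (2).
Assume (2).
Let $q$ be a shortest path from $u$ to the source of an arrow $a$.
If $a \notin D_u$, then $qa$ is shortest.
If $a \in D_u$, take a shortest path $r$ from $u$ to $t(a)$.
Then $r\,p_+(a)$ avoids $D_u$,
so that $q \sim r\,p_+(a)$ and $qa \sim r\omega$.
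By induction on the length,
every path is equivalent to a shortest path times a power of $\omega$.
Its class is therefore determined by its endpoints in $\Qt$ and its degree.
Weakly equivalent paths have lifts for which these data agree,
so (1) holds.

For a segment $b$ of $\Lambda_u(x)$
and a shortest path $r$ from $u$ to $t(b)$, the flip
\begin{equation} \label{eq:flip}
 r\,p_+(b) \longleftrightarrow r\,p_-(b)
\end{equation}
joins two shortest paths whose last arrows are the ends of $b$.
Hence (3) implies (2) by induction on $d_u(x)$:
shortest paths to $x$ with the same last arrow
are equivalent by the induction hypothesis,
and the flips \eqref{eq:flip} connect all the possible last arrows.

Assume (2) again, and let $x \ne u$.
A flip which changes the last arrow of a shortest path from $u$ to $x$
has the form \eqref{eq:flip}, so $\Lambda_u(x)$ is connected.
Suppose that it is the whole circle.
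Going once around it gives a closed sequence of flips.
At each segment we make one flip \eqref{eq:flip},
and at each point $\ell$ we keep the last arrow $\ell$
and use (2) to pass between two shortest paths to $s(\ell)$.

Close up all these paths by a fixed path from $x$ to $u$,
and consider their winding numbers around a node $n$ of the face $x$.
A flip at $c$ changes this number if and only if $c$ is an edge at $n$.
Exactly one segment is an edge at $n$,
since all the segments belong to $D_u$.
No flip between shortest paths to $s(\ell)$ is at an edge at $n$,
since one of the two paths would then visit $x$,
whereas $d_u(x) > d_u(s(\ell))$.
So the winding number changes exactly once in a closed sequence,
which is absurd.
This proves (3).
\end{proof}

\section{Alternating dimer models} \label{sc:alternating}

\begin{dfn} \label{df:alternating}
A dimer model is {\em alternating} if
$$
 e_0, e_2, e_4, \ldots \in D_{t(e_0)}
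$$
for every zigzag path $(e_i)$ and every choice of the initial edge $e_0$.
\end{dfn}

Shifting the index by one then gives $e_1, e_3, \ldots \in D_{s(e_0)}$.
We are thus led to compare $D_u$ and $D_v$,
where $u$ and $v$ are the endpoints of an arrow, in either order.
They are distinct, because a loop would have integral degree.
The function $g = d_u - d_v$ satisfies
\begin{equation} \label{eq:g}
 \delta_u(b) - \delta_v(b) = g(s(b)) - g(t(b))
\end{equation}
for every arrow $b$, so its values differ by integers.
The triangle inequality gives
$g(u) = -d_v(u) \le g \le d_u(v) = g(v)$,
and $0 < d_u(v) + d_v(u) \le 1$ since $u$ and $v$ lie on a small cycle.
Hence {\em $g$ takes only the two values $g(u)$ and $g(v) = g(u) + 1$.}

\begin{lmm} \label{lm:f-a}
A dimer model satisfying the first consistency condition is alternating.
\end{lmm}

\begin{proof}
We show by induction that $e_0, e_1, e_2, \dots$
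lie alternately in $D_{t(e_0)}$ and $D_{s(e_0)}$.
This holds for $e_0$ and $e_1$,
which are arrows into $t(e_0)$ and $s(e_0)$.
For $i \ge 1$, name the endpoints of $e_0$
so that $e_{i-1} \in D_v$ and $e_i \in D_u$.
We must show that $e_{i+1} \in D_v$.

The small cycle around the node between $e_{i-1}$ and $e_i$
contains a path $\ell\, e_i\, e_{i-1}$ of three distinct arrows.
Hence $\ell, e_i \notin D_v$.
By \eqref{eq:g} for $b = e_i$,
the function $g$ takes its larger value at $x = s(e_i)$.
By \eqref{eq:g} again,
$\delta_u \ge \delta_v$ on the arrows out of $x$
and $\delta_u \le \delta_v$ on the arrows into $x$.
This says that
$$
 \Lambda_v(x) \subset \Lambda_u(x).
$$
The segment $e_i$ lies in $\Lambda_u(x)$ but not in $\Lambda_v(x)$,
and its ends are $\ell$ and $e_{i+1}$.
If $e_{i+1} \notin D_v$, then both ends lie in $\Lambda_v(x)$,
which is connected by Lemma \ref{lm:link}.
Then $\Lambda_u(x)$ contains a cycle, contrary to the same lemma.
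\end{proof}

The next lemma excludes all three forbidden configurations together:

\begin{lmm} \label{lm:a-c}
Let $a$ be an arrow from $v$ to $u$ in an alternating dimer model.
Then $W_a$ lies in the symmetric difference $D_u \triangle D_v$
and visits no node twice.
In particular, an alternating dimer model is consistent.
\end{lmm}

\begin{proof}
The edges of $W_a$ lie alternately in $D_u$ and $D_v$.
None lies in both, since consecutive edges are distinct and share a node.
Every node meets zero or two edges of $D_u \triangle D_v$,
so $W_a$ either visits no node twice or runs periodically around a cycle.
In the latter case,
both halves of $W_a$ make the same turn at a white node of the cycle.
This turn is maximally right in one half,
and maximally left in the other,
which is a zigzag path traversed backwards.
The node is then divalent, a contradiction.
\end{proof}

The converse of Lemma \ref{lm:f-a} follows by counting:

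\begin{lmm} \label{lm:a-f}
An alternating dimer model satisfies the first consistency condition.
\end{lmm}

\begin{proof}
Let $a$ be an arrow from $v$ to $u$.
We claim that $W_a$ is the whole of $D_u \triangle D_v$.
By \eqref{eq:g}, this set consists of the arrows along which $g$ changes.
Also by \eqref{eq:g},
$g$ is non-decreasing along shortest paths from $u$
and non-increasing along shortest paths from $v$.
Hence every vertex is reached from $u$ or from $v$
by a path on which $g$ is constant,
and such a path does not cross $W_a$.
By Lemma \ref{lm:a-c}, $W_a$ is a properly embedded line,
and it has $u$ and $v$ on opposite sides.
So $g$ is constant on each side, which proves the claim.

The Euler characteristic of $\Lambda_u(x)$ is
$$
 \chi_u(x) = \#\{\text{arrows into } x\}
  - \#\{\text{arrows of $D_u$ into or out of } x\}.
$$
By the claim, only the endpoints of the arrows in \eqref{eq:W}
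contribute to $\chi_u(x) - \chi_v(x)$.
For $i \ge 1$, the source of $e_i$ cancels against the target of $e_{i+1}$,
since one of these arrows is in $D_u$ and the other is in $D_v$.
The same holds for the $f_i$.
There remain the endpoints $u$ and $v$ of $a \in D_u$,
and the common target $v$ of $e_1, f_1 \in D_v$.
Therefore
$$
 \chi_u(x) + \mathbf{1}_{x = u} = \chi_v(x) + \mathbf{1}_{x = v}.
$$
As $\Qt$ is connected, the left-hand side does not depend on $u$,
and it equals one for $u = x$.
Hence, for $u \ne x$, the link $\Lambda_u(x)$ is a subgraph of a circle
with Euler characteristic one.
It is thus a tree, and Lemma \ref{lm:link} applies.
\end{proof}

\section{Properly-ordered dimer models} \label{sc:ordered}

It remains to return from consistency to the alternating condition.
The first step is a computation of a winding number:

\begin{lmm} \label{lm:c-p}
Consistency implies proper ordering.
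\end{lmm}

\begin{proof}
We have $\theta(z_a) \ne \theta(z'_a)$ for every edge $a$.
Otherwise $[z_a]$ and $[z'_a]$ would have
a common positive multiple $\gamma$,
and the translate $a + \gamma$ would lie in both halves of $W_a$.

Redraw the zigzag paths, periodically,
so that they go from the midpoint of each edge to the midpoint of the next
by an arc across the corner between them.
These arcs have disjoint interiors,
and those at a node form a loop around it.
Fix a node $n$ and a large circle $C$ centered at $n$.
For an edge $a$ at $n$,
follow $z_a$ and $z'_a$ from the midpoint of $a$
until they first meet $C$, at $P_a$ and $P'_a$.
Let $L_a$ be the union of these two curves,
oriented from $P_a$ to $P'_a$.

Since $W_a$ repeats no edge,
$L_a$ is simple and meets the edge $a$ only at its midpoint.
There it touches $a$ from the side of $s(a)$,
moving from the black end towards the white end,
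so that the edge $a$, and with it $n$, lies on its left.
Hence $L_a$, followed by the counterclockwise arc of $C$
from $P'_a$ to $P_a$, is a Jordan curve
with winding number one around $n$.
The argument seen from $n$ therefore increases along $L_a$
by the counterclockwise angle $\alpha_a \in (0, 2\pi)$
from $P_a$ to $P'_a$.

Now add the curves $L_a$ over the edges at $n$.
Each ray leaving $n$ occurs once in each direction,
and only the loop around $n$ remains.
Thus $\sum_{a \ni n} \alpha_a = 2\pi$.
As the radius of $C$ grows,
the directions of $P_a$ and $P'_a$ tend to
the distinct slopes $\theta(z_a)$ and $\theta(z'_a)$,
so $\alpha_a$ tends to $R(a)$.
This gives $k_n = 1$.
\end{proof}

The second step exhibits shortest paths beside a zigzag path:

\begin{lmm} \label{lm:p-a}
A properly-ordered dimer model is alternating.
\end{lmm}

\begin{proof}
Let $I(a) \subset \bR/2\pi\bZ$ be the counterclockwise arc
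from $\theta(z_a)$ to $\theta(z'_a)$.
Since $k_n = 1$, the arcs of the edges at any node $n$
cover the circle once.
Hence $\{a \mid \phi \in I(a)\}$ is a perfect matching of $G$
whenever $\phi$ is not one of the finitely many slopes.

A zigzag path $z = (e_i)$ traverses the edges $e_{2j}$
either all from white to black or all from black to white.
The arcs $I(e_{2j})$ therefore all begin, or all end, at $\theta(z)$.
Taking $\phi$ close to $\theta(z)$ on the appropriate side,
we obtain a perfect matching $D$ containing every $e_{2j}$.

Write the small cycle around the node between $e_{2j}$ and $e_{2j+1}$
as $c_j\, e_{2j+1}\, e_{2j}$,
so that $c_j$ is a path from $t(e_{2j})$ to $t(e_{2j+2})$.
For $j \ge 0$, the path
$$
 c_0\, c_1 \cdots c_j\, e_{2j+1}
$$
starts at $u = t(e_0)$ and avoids $D$.
By Lemma \ref{lm:homotopic} it is shortest, and so it avoids $D_u$.
The remaining arrow $e_{2j}$ of the small cycle
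$c_j\, e_{2j+1}\, e_{2j}$ must then belong to $D_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:divalent}, we may assume that there is no divalent node.
The alternating condition is equivalent
to the first consistency condition
by Lemmas \ref{lm:f-a} and \ref{lm:a-f},
and to each of the other two conditions
by Lemmas \ref{lm:a-c}, \ref{lm:c-p} and \ref{lm:p-a}.
\end{proof}

\end{document}
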